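\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=2.6cm]{geometry}
\setlist[enumerate]{label=(\roman*),itemsep=0.3ex,topsep=0.5ex}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
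\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\ot}{\otimes}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\begin{center}
{\boldmath\LARGE\bf A short proof of W$^*$-superrigidity for\\[0.5ex] cocycle twisted left-right wreath products}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
Donvil and Vaes proved that certain left-right wreath products $G$, together with any $2$-cocycle $\mu$, can be recovered from $L_\mu(G)$, both up to isomorphism and up to virtual isomorphism. We give a short proof that relies only on textbook results. It works directly on a bifinite bimodule, on which we find an algebra of Hilbert--Schmidt operators that is normalized by both groups. The stabilizer of one block of this algebra is the graph of the virtual isomorphism.
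\end{abstract}

\section{Introduction and main results}

A countable group $G$ is \emph{W$^*$-superrigid} if its von Neumann algebra $L(G)$ determines $G$ among all countable groups. Such groups were first constructed in \cite{IPV10}, and left-right wreath products were added to the list in \cite{BV12}. For the latter groups, Donvil and Vaes \cite{DV24} showed that superrigidity survives twisting by $2$-cocycles and replacing isomorphisms by bifinite bimodules. The purpose of this paper is to give a simpler proof of their theorem.

Let $\cC$ be the class of countable groups that are nonamenable, weakly amenable and biexact, and in which all nontrivial elements have an amenable centralizer. A Hilbert bimodule is \emph{bifinite} if it is finitely generated on each side. A $2$-cocycle is \emph{of finite type} if it is the $2$-cocycle of a finite dimensional projective representation. The symbol $\sim$ means ``cohomologous''.

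\begin{letterthm}[{\cite[Theorem A]{DV24}}]\label{thm.A}
Let $\Gamma \in \cC$ and $G = (\Z/2\Z)^{(\Gamma)} \rtimes (\Gamma \times \Gamma)$. Take an arbitrary countable group $\Lambda$ and arbitrary $\mu \in Z^2(G,\T)$ and $\om \in Z^2(\Lambda,\T)$.
\begin{enumerate}
\item The algebras $L_\mu(G)$ and $L_\om(\Lambda)$ are isomorphic if and only if $\mu \circ \delta \sim \om$ for some group isomorphism $\delta : \Lambda \to G$.
\item A nonzero bifinite $L_\mu(G)$-$L_\om(\Lambda)$-bimodule exists if and only if some finite index subgroup $\Lambda_0 < \Lambda$ admits a homomorphism $\delta : \Lambda_0 \to G$, with finite kernel and finite index image, such that $(\mu \circ \delta)\, \overline{\om}$ is of finite type on $\Lambda_0$.
\end{enumerate}
\end{letterthm}

The proof in \cite{DV24} first classifies all coarse embeddings of $L_\mu(G)$ into tensor products of similar factors. This uses the dichotomy for normalizers of \cite{PV12} and a twisted version of the height theorems of \cite{IPV10,KV15,PV21}. It then reduces to icc groups $\Lambda$, determines all factors that are virtually isomorphic to $L_\mu(G)$, applies the classification to a triple comultiplication, and invokes the height theorem once more.

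None of these results is needed here. Denote by $u_g \in L_\mu(G)$ and $v_s \in L_\om(\Lambda)$ the canonical unitaries. Both parts of Theorem \ref{thm.A} follow by counting dimensions from the next statement.

\begin{letterthm}\label{thm.B}
In the setting of Theorem \ref{thm.A}, every nonzero bifinite $L_\mu(G)$-$L_\om(\Lambda)$-bimodule $H$ contains a nonzero finite dimensional subspace $V$ such that any two of the subspaces $u_g V v_s^*$, with $g \in G$ and $s \in \Lambda$, are equal or orthogonal.
\end{letterthm}

To prove Theorem \ref{thm.B}, we view operators on $H \subset \C^n \ot \ell^2(\Lambda)$ as matrices indexed by $\Lambda$. Let $\cD$ be the set of Hilbert--Schmidt operators whose conjugates under $\Gamma \times \Gamma$ are uniformly approximable by band matrices. The main observation is that $\cD$ is a \emph{$*$-algebra of compact operators}, and therefore a direct sum of blocks. We show that $\cD$ is nonzero, that it is normalized by $G \times \Lambda$ and that its blocks are finite dimensional. The cocycles only contribute scalars, and the virtual center of $\Lambda$ plays no role.

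The analytic input is Theorem \ref{thm.locate}, which locates the Fourier supports of a comultiplication $\psi$ in its one leg that involves $G$. The second observation is that this information already forces $\cD \neq \{0\}$. It suffices to apply the Cauchy--Schwarz inequality to the relation $(k,e)(e,k) = (k,k)$, see Proposition \ref{prop.height}.

Several ingredients come from earlier work. The use of comultiplications and of heights is due to \cite{Ioa10,IPV10}, and the transport of a comultiplication along a bifinite bimodule to a coarse embedding is due to \cite{DV24}. Lemma \ref{lem.compact} is a form of Popa's intertwining criterion \cite{Pop03}. Lemma \ref{lem.solid} is Ozawa's solidity argument \cite{Oza03}, with weak amenability used as in \cite{PV12}. Parts (i), (ii) and (iv) of Theorem \ref{thm.locate} are variants of known results, see \cite[Lemma 5.3]{KV15} and \cite[Lemma 5.12]{DV24}. We prove them directly, using Popa's spectral gap principle \cite{Pop06} as in \cite{IPV10}, a deformation given by a $1$-cocycle as in \cite{Sin10}, and the idea of \cite[Proposition 2.7]{PV11}. Diagonal subgroups were exploited for superrigidity in \cite{CI17}. Finally, describing bifinite bimodules by virtual isomorphisms goes back to \cite{Vae07}. Tensor copies of a bimodule with the diagonal $\Lambda$-action, and a permuted family of finite dimensional subspaces, also appear in the work \cite{OAI26} on lattices, where the family is obtained by boundary methods.

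\section{Preliminaries}

We fix $\Gamma$, $G$, $\Lambda$, $\mu$, $\om$ as in Theorem \ref{thm.A} and write $M = L_\mu(G)$ and $N = L_\om(\Lambda)$. Traces on matrix algebras are not normalized. We write $x \doteq y$ if $x \in \T y$.

\subsection{The compact part of a Hilbert module}

We use the basic theory of Hilbert modules over tracial von Neumann algebras, as presented in \cite{AP}: dimension, bounded vectors, Connes' tensor product and weak containment. Weak containment is denoted by $\prec$, and it is preserved by Connes' tensor product.

Let $A$ be a tracial von Neumann algebra, $\cE_0 \subset \cE$ right Hilbert $A$-modules and $\cG$ a group of $A$-linear unitaries on $\cE_0$. The \emph{compact part} $\cE_c \subset \cE_0$ is the closed span of all $\cG$-invariant submodules of finite $A$-dimension. It is preserved by every bounded $A$-linear operator on $\cE_0$ that commutes with each $U \in \cG$ up to a scalar.

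\begin{lemma}\label{lem.compact}
Let $P_i \uparrow 1$ be any net of $A$-linear projections on $\cE$ of finite trace.
\begin{enumerate}
\item A vector $\eta \in \cE_0$ belongs to $\cE_c$ if and only if $\lim_i \sup_{U \in \cG} \|(1-P_i) U \eta\| = 0$.
\item If $\eta_1,\ldots,\eta_l \in \cE_0 \ominus \cE_c$, then $\inf_{U \in \cG} \sum_j \|P_i U \eta_j\|^2 = 0$ for every $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $R$ be the element of minimal $\|\cdot\|_{2,\Tr}$ in the weakly closed convex hull of the operators $U^* P_i U$ on $\cE_0$. It is a positive contraction of finite trace that commutes with $\cG$. Looking at its spectral projections, we get $R \leq P_{\cE_c}$. Hence $\inf_U \sum_j \|P_i U \eta_j\|^2 \leq \sum_j \|P_{\cE_c} \eta_j\|^2$ for all $\eta_j \in \cE_0$. This gives (ii) and the ``if'' part of (i).

For the converse, we may assume that $\eta$ is an $A$-bounded vector in the range of a $\cG$-invariant $A$-linear projection $z$ of finite trace. All $U\eta$ lie in the range of $z$ and have the same bound. So $\|(1-P_i)U\eta\|^2 \leq C \Tr(z(1-P_i)z) \to 0$, with $C$ independent of $U$.
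\end{proof}

\subsection{Subgroups of the left-right wreath product}

Write $G = B \rtimes K$, where $B = (\Z/2\Z)^{(\Gamma)}$ has generators $(a_k)_{k \in \Gamma}$ and $K = \Gamma \times \Gamma$. Put $a = a_e$. The group $G$ acts on the set $\Gamma$ through $K$, by $(g,h) \cdot k = gkh^{-1}$. We use the subgroups
$$\Gamma_1 = \Gamma \times e \; , \quad \Gamma_2 = e \times \Gamma \; , \quad \Gamma_d = \{(k,k) \mid k \in \Gamma\} \; , \quad G_j = \Ker q_j \; ,$$
where $q_1,q_2 : G \to \Gamma$ are the two coordinate homomorphisms. Note that $G_1 \cap G_2 = B$. We denote the flip automorphism of $K$ by $r \mapsto \hat r$.

A \emph{neighborhood} of $Y \subset G$ is a set $FYF$ with $F \subset G$ finite. Two subsets $Y,Z$ of a group are \emph{transverse} if $|gY \cap Z|$ and $|Yg \cap Z|$ are bounded functions of $g$.

\begin{lemma}\label{lem.group}
\begin{enumerate}
\item If $Y < G$ and $Z \lhd G$, the intersection of a neighborhood of $Y$ and a neighborhood of $Z$ lies in a neighborhood of $Y \cap Z$.
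\item If $g \in G$ and $h \in G \setminus K$, then $K \cap gKh$ lies in a neighborhood of $\Gamma_d$.
\item Neighborhoods of $G_1 \cup G_2$ are transverse to neighborhoods of $\Gamma_d$.
\item Every $g \in G \setminus \{e\}$ has infinitely many $K$-conjugates. Every $b \in B \setminus \{e,a\}$ has infinitely many $\Gamma_d$-conjugates.
\item The stabilizer in $G$ of a finite set $E \subset \Gamma$ with $|E| \geq 2$ is amenable.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) A coset of $Z$ meets $gYh$ in a two-sided translate of $Y \cap Z$, if at all.

(ii) Let $h \in Kb$ with $b \in B \setminus \{e\}$. The set is empty or a coset of $K \cap bKb$, which is the stabilizer of $\supp b$ in $K$. Given $k \in \supp b$, this stabilizer lies in $\bigcup_{l \in \supp b} (l,e) \Gamma_d (k,e)^{-1}$.

(iii) Each coset of $G_j$ meets each set $g \Gamma_d h$ in exactly one point.

(iv) Amenable subgroups of $\Gamma$ have infinite index, so that $\Gamma$ and $K$ are icc. Also, $K \cdot k$ is infinite for all $k \in \Gamma$, and $\Gamma_d \cdot k$ is infinite for $k \neq e$.

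(v) Modulo $B$, the subgroup fixing two points $k \neq l$ embeds into $C_\Gamma(kl^{-1})$.
\end{proof}

In particular, $M$ and $L_\mu(K)$ are factors.

\subsection{Fourier supports}

Let $Q$ be a von Neumann algebra with a faithful normal finite trace, and put $\cM = Q \ovt M$. Every $\eta \in L^2(\cM)$ has a Fourier series $\sum_g (\eta)_g u_g$ with $(\eta)_g \in L^2(Q)$. By a \emph{finite sum} we mean a finitely supported series with coefficients in $Q$. We write $P_Y$ for the projection onto the vectors supported in $Y \subset G$, and we use the same notation for matrices over $M$ or $N$. If $Y$ is a subgroup, $P_Y$ is the conditional expectation onto $\cM_Y = Q \ovt L_\mu(Y)$, and $\|P_{FY}(x)\| \leq |F| \, \|x\|$ for $x \in \cM$.

We say that $\cX \subset L^2(\cM)$ \emph{stays near} $Y \subset G$ if for every $\eps > 0$, there is a neighborhood $Y'$ of $Y$ such that $\|(1-P_{Y'})\eta\|_2 \leq \eps$ for all $\eta \in \cX$.

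\begin{lemma}\label{lem.near}
Let $\cX$ be a subset of the unit ball $(\cM)_1$ that stays near $Y$, and let $\eta \in L^2(\cM)$.
\begin{enumerate}
\item For every $z \in \cM$, the set $z \cX \eta$ stays near $Y$.
\item If $Y \lhd G$ and $\cX' \subset (\cM)_1 \, \eta \, (\cM)_1$ stays near $Y$, then $\cX \cX'$ stays near $Y$.
\item A set that stays near $Y < G$ and near $Z \lhd G$ stays near $Y \cap Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Approximate first $\eta$ and then $z$ in $\|\cdot\|_2$ by finite sums.

(ii) Approximate $\eta$ by an element of $\cM$ and apply $P_{FY}$ with $F$ large. In this way, $\cX'$ is uniformly approximated by an operator norm bounded set supported in $FY$. Then approximate $\cX$ by $P_{F'Y}(\cX)$ with $F'$ large.

(iii) This follows from Lemma \ref{lem.group}(i).
\end{proof}

\subsection{\boldmath Class $\cC$ and relative solidity}

A unitary representation $\pi : G \to \cU(\cK)$ defines an $\cM$-bimodule $\cH_\pi = \cK \ot L^2(\cM)$. Here $z u_g$, with $z \in Q$, acts on the left as $\pi(g) \ot z u_g$, and the right action is on the second factor. As usual, $\cH_\pi \ot_\cM \cH_{\pi'} \cong \cH_{\pi \ot \pi'}$, and $\pi \prec \pi'$ implies $\cH_\pi \prec \cH_{\pi'}$. For the representation on $\ell^2(G/Y)$ we write $\cH_{G/Y}$, so that
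$$\cH_{G/Y} \cong L^2(\cM) \ot_{\cM_Y} L^2(\cM) \cong L^2(\langle \cM, e_{\cM_Y} \rangle) \; .$$
Put $\cH_j = \cH_{G/G_j} = \ell^2(\Gamma) \ot L^2(\cM)$. Since $B$ is amenable,
\begin{equation}\label{eq.fusion}
\cH_1 \ot_\cM \cH_2 \cong \cH_{G/B} \prec \cH_G \; .
\end{equation}

Biexactness and weak amenability only enter in the next lemma, through their definitions (see \cite[Chapters 12 and 15]{BO08}). Biexactness provides unit vectors $\zeta(k) \in \ell^2(\Gamma)$ with $\lim_{k \to \infty} \|\zeta(gkh) - \lambda_g \zeta(k)\| = 0$ for all $g,h \in \Gamma$. Weak amenability provides finitely supported functions $\varphi_i : \Gamma \to \C$ that tend to $1$ pointwise and whose Schur multipliers have completely bounded norm at most a constant $C$.

Fix a free ultrafilter $\cU$ on $\mathbb{N}$. The projections $P_{FG_j}$, with $F \subset G$ finite, act on $L^2(\cM^\cU)$. The intersection $\cE_j$ of their kernels is an $\cM$-subbimodule.

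\begin{lemma}\label{lem.solid}
We have $\cE_j \prec \cH_j$.
\end{lemma}
\begin{proof}
Grade $L^2(\cM)$ by $q_j$, with homogeneous components $\eta_k = P_{q_j^{-1}(k)} \eta$. Define the isometry $J : L^2(\cM) \to \cH_j : J\eta = \sum_k \zeta(k) \ot \eta_k$. If $x,y \in (\cM)_1$ are homogeneous of degrees $g,h$, then
$$\|J(x \eta y) - x \cdot J(\eta) \cdot y\|^2 \leq \sum_k \|\zeta(gkh) - \lambda_g \zeta(k)\|^2 \, \|\eta_k\|_2^2 \; .$$
So on $\cE_j$, the ultrapower of $J$ is bimodular over the algebra $\cM_0$ spanned by the homogeneous elements. Hence $\|T\|_{\cE_j} \leq \|T\|_{\cH_j}$ for all $T \in \cM_0 \ot_{\rm alg} \cM_0^{\rm op}$.

Define $m_i : \cM \to \cM_0 : m_i(x) = \sum_k \varphi_i(k) x_k$. Let $T \in \cM \ot_{\rm alg} \cM^{\rm op}$ and $T_i = (m_i \ot m_i^{\rm op})(T)$. Since $m_i(x) \to x$ boundedly and in $\|\cdot\|_2$, we have $T_i \to T$ strongly on $\cE_j$. The space $\cH_j$ has two gradings, in which $\delta_l \ot \eta_k$ has degree $l$, resp.\ $l^{-1}k$. The left action translates the first degree and fixes the second, and the right action does the opposite. So $T_i$ arises from $T$ by applying two Schur multipliers, and $\|T_i\|_{\cH_j} \leq C^2 \|T\|_{\cH_j}$. It follows that $\|T\|_{\cE_j} \leq C^2 \|T\|_{\cH_j}$. The constant can be dropped because $*$-homomorphisms between C$^*$-algebras are contractive.
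\end{proof}

\section{The comultiplication of a bifinite bimodule}\label{sec.comult}

Until the end of Section \ref{sec.B}, we fix a nonzero bifinite $M$-$N$-bimodule $H$. There are normal $*$-homomorphisms $\al : M \to M_n(\C) \ot N$ and $\be : N \to M_m(\C) \ot M$ that give the left actions on
$$H = \al(1)(\C^n \ot L^2(N)) \quad\text{and}\quad \overline{H} = \be(1)(\C^m \ot L^2(M)) \; .$$
The normal trace $(\Tr \ot \tau) \circ \be$ on $N$ has a central density. To prove Theorem \ref{thm.B}, we may cut $H$ by a spectral projection of this density. We thus assume that \emph{$\be$ is bounded for $\|\cdot\|_2$}.

Let $Q = M_n(\C) \ot L(\Lambda) \ot M_m(\C)$ and $\cM = Q \ovt M$. Using $\Delta : N \to L(\Lambda) \ovt N : \Delta(v_s) = \lambda_s \ot v_s$, define
$$\psi : M \to \cM : \psi = (\id \ot \id \ot \be) \circ (\id \ot \Delta) \circ \al \; .$$
We write $p = \psi(1)$ and $U_g = \psi(u_g)$. For $k \in \Gamma$, we write $x_k = U_{(k,e)}$ and $y_k = U_{(e,k)}$. Since $\psi(x) = \sum_s (\al(x))_s \ot \lambda_s \ot \be(v_s)$, we have
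\begin{equation}\label{eq.fourier}
\|P_Y \psi(x)\|_2^2 = \sum_{s \in \Lambda} \|(\al(x))_s\|_2^2 \; \|P_Y \be(v_s)\|_2^2 \quad\text{for all $x \in M$, $Y \subset G$.}
\end{equation}

Let $\cL = H \ot \overline{H}$ be the space of Hilbert--Schmidt operators on $H$. It is an $M$-bimodule under composition of operators. Moreover, $\Lambda$ acts on the right by $T \cdot s = R_s T R_s^*$, where $R_s \xi = \xi v_s$. Consider the unitary
$$\C^n \ot L^2(N) \ot \overline{H} \to \C^n \ot \ell^2(\Lambda) \ot \overline{H} : \xi_0 \ot v_s \ot \overline{\eta} \mapsto \xi_0 \ot \delta_s \ot v_s \overline{\eta} \; .$$
It transforms $z \ot 1$ into $(\id \ot \Delta)(z)$ for $z \in M_n(\C) \ot N$. It transforms $\xi \ot \overline{\eta} \mapsto \xi v_t \ot v_t^* \overline{\eta}$ into $\delta_s \mapsto \delta_{st}$, and it is right $M$-linear. With $e_{11}$ the first matrix unit of $M_{nm}(\C) \subset Q$, we may thus identify
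\begin{equation}\label{eq.ident}
\cL = p \, L^2(\cM) \, e_{11} \; .
\end{equation}
The left action of $M$ is then given by $\psi$, and the right actions of $\Lambda$ and $M$ are given by right multiplication with $L(\Lambda) \ovt M$.

\begin{lemma}\label{lem.coarse}
\begin{enumerate}
\item If $F \subset G$ is finite and $\eta \in L^2(\cM)$, then $\|P_F(U_g \eta)\|_2 \to 0$ as $g \to \infty$.
\item For every nonamenable subgroup $Y < G$, there are a finite set $F \subset Y$ and $\kappa > 0$ such that $\|\eta\| \leq \kappa \sum_{h \in F} \|U_h \eta - \eta U_h\|$ for all $\cM$-bimodules $\cH \prec \cH_G$ and all $\eta \in p \cH p$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For $\eta = 1$, use \eqref{eq.fourier} and the weak convergence of $\al(u_g)$ and $\be(v_s)$ to $0$. In general, approximate $\eta$ by a finite sum.

(ii) By \eqref{eq.ident}, $\cL$ is a right Hilbert $L(\Lambda) \ovt M$-module. The map $T \mapsto T^*$ commutes with $\Lambda$ and exchanges the two actions of $M$. So $\cL$ is contained in a multiple of the coarse $M$-$L(\Lambda)$-bimodule, and $pL^2(\cM)$ in a multiple of the coarse $M$-$Q$-bimodule. Then $p \cH_G p = pL^2(\cM) \ot_Q L^2(\cM)p$ is contained in a multiple of the coarse $M$-bimodule. Therefore the representation $\eta \mapsto U_g \eta U_g^*$ of $G$ on $p \cH p$ is weakly contained in the regular representation, and has no almost $Y$-invariant vectors.
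\end{proof}

\section{Fourier supports of the comultiplication}

\begin{theorem}\label{thm.locate}
\begin{enumerate}
\item The set $\{U_r\}_{r \in K}$ stays near $K$.
\item There are projections $p_1,p_2 \in \cM$ with sum $p$, commuting with all $U_r$, $r \in K$, such that $\{x_k p_j\}_{k \in \Gamma}$ stays near $G_j$ and $\{y_k p_j\}_{k \in \Gamma}$ stays near $G_{3-j}$.
\item The set $\{U_{a_k}\}_{k \in \Gamma}$ stays near $B$.
\item There is a $w \in \cM$ with $ww^* = p$ such that $w^* p_j w$ and all $w^* U_r w$, $r \in K$, belong to $\cM_K$.
\item We have $P_K(w^* U_a w) = 0$, and $\{U_d\}_{d \in \Gamma_d}$ stays near $\Gamma_d$.
\end{enumerate}
\end{theorem}

\begin{proof}
The commutator subgroups $\Gamma_i' = [\Gamma_i,\Gamma_i]$ are nonamenable. For $g \in \Gamma_{3-i}$ and $h \in \Gamma_i$, conjugation by $u_h$ multiplies $u_g$ by a character of $h$. So $U_g$ and $U_h$ commute when $h \in \Gamma_i'$.

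\medskip
{\bf Step 1.} We prove (i). For $g \in bK$ with $b \in B$, write $\supp g = \supp b$ and $|g| = |\supp g|$. Let $X = \{\pm 1\}^\Gamma$, with the Haar measure and coordinate functions $\chi_k$. Let $G$ act on $X$, with $K$ permuting the coordinates and $a_k$ changing the sign of $\chi_k$. Then $f_g = \sum_{k \in \supp g} \chi_k$ satisfies $f_{gh} = f_g + g \cdot f_h$. For $0 < t < \pi/2$, we get the trace preserving embedding
$$\theta_t : \cM \to \widetilde{\cM} = Q \ovt (L^\infty(X) \rtimes_\mu G) : \theta_t(z u_g) = z \, e^{i t f_g} u_g \qquad (z \in Q) \; .$$
Note that $\theta_t \to \id$ pointwise in $\|\cdot\|_2$ as $t \to 0$, and that $L^2(\widetilde{\cM}) = L^2(X) \ot L^2(\cM)$ is the $\cM$-bimodule given by the Koopman representation.

Let $\cK \subset L^2(X)$ be spanned by the products $\prod_{k \in E} \chi_k$ with $|E| \geq 2$. The group $G$ permutes these up to sign, with amenable stabilizers by Lemma \ref{lem.group}(v). So $\cK \ot L^2(\cM) \prec \cH_G$. Denote by $R$ the projection onto this subbimodule. For $h \in \Gamma_2'$, we have
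$$\|[U_h,\theta_t(x_k)]\|_2 \leq 2 \|U_h - \theta_t(U_h)\|_2 \quad\text{and}\quad \|\theta_t(x_k) - p\,\theta_t(x_k)\,p\|_2 \leq 2 \|p - \theta_t(p)\|_2 \; .$$
By Lemma \ref{lem.coarse}(ii), $\sup_k \|R \theta_t(x_k)\|_2 \to 0$ as $t \to 0$. On the other hand, for $x \in \cM$,
\begin{align*}
\|R\theta_t(x)\|_2^2 &= \sum_g \bigl(1 - \cos^{2|g|} t - |g| \sin^2 t \, \cos^{2|g|-2} t \bigr) \, \|(x)_g\|_2^2 \; ,\\
\|\theta_t(x) - x\|_2^2 &= \sum_g 2 \bigl(1 - \cos^{|g|} t\bigr) \, \|(x)_g\|_2^2 \; .
\end{align*}
For fixed $t$, the weight in the first sum tends to $1$ as $|g| \to \infty$. Hence $\sum_{|g| > l} \|(x_k)_g\|_2^2 \to 0$ as $l \to \infty$, uniformly in $k$. By the second formula, $\theta_t \to \id$ uniformly on $\{x_k\}$. The same holds on $\{y_k\}$, and thus on $\{U_r\}_{r \in K}$.

Given $\eps > 0$, fix $t$ with $\|\theta_t(U_r) - U_r\|_2 \leq \eps$ for all $r \in K$. The element $v$ of minimal $\|\cdot\|_2$ in the closed convex hull of the $\theta_t(U_r) U_r^*$ satisfies $\|v - p\|_2 \leq \eps$ and $\theta_t(U_r) v = v U_r$. Choose $v_0$ in the algebra generated by $Q$, the $\chi_k$ and the $u_g$, with $\|v - v_0\|_2 \leq \eps \sin t$. We can write
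$$v_0 = \sum_h \phi_h \, u_h = \sum_h \theta_t(u_h) \, \phi'_h \; ,$$
with finitely many functions $\phi_h,\phi'_h : X \to Q$ that only depend on the coordinates in a finite set $E \subset \Gamma$. The coefficient of $u_g$ in $v_0 U_r$ then only depends on the coordinates in $E$. The coefficient of $u_g$ in $\theta_t(U_r) v_0$ is $e^{itf_g}$ times a function of the coordinates in $g \cdot E$.

Put $Y = \{g \mid \supp g \subset E \cup g \cdot E\} = (\Z/2\Z)^E \, K \, (\Z/2\Z)^E$, which is a neighborhood of $K$. For $g \notin Y$, pick $k \in \supp g$ outside $E \cup g \cdot E$. The two coefficients are then of the form $\phi$ and $(\cos t + i \chi_k \sin t)\phi'$, with $\phi,\phi'$ independent of the coordinate $k$. Their distance is at least $\|\phi'\|_2 \sin t$. Summing the squares over $g \notin Y$, we find
$$\|(1-P_Y)(\theta_t(U_r) v_0)\|_2 \, \sin t \leq \|\theta_t(U_r) v_0 - v_0 U_r\|_2 \leq 2 \eps \sin t \; .$$
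Since $\|U_r - \theta_t(U_r) v_0\|_2 \leq 2\eps$, we get $\|(1-P_Y) U_r\|_2 \leq 4 \eps$ for all $r \in K$.

\medskip
{\bf Step 2.} We prove (ii). Call $\eta$ an \emph{$(i,j)$-vector} if $\eta \in p\cH p$ for some $\cH \prec \cH_j$ and $U_h \eta = \eta U_h$ for all $h \in \Gamma_i'$. Let $r_{ij} \in p\cM p$ be the supremum of the right supports of all $(i,j)$-vectors. Since $\overline{\cH_j} \cong \cH_j$, it is also the supremum of their left supports. Since $\Gamma_i' \lhd K$, it commutes with all $U_r$, $r \in K$. We make three observations.

(a) \emph{We have $r_{i1} r_{i2} = 0$.} Let $\eta_j$ be an $(i,j)$-vector for $j=1,2$. The density $D \in L^1(\cM)$ of $x \mapsto \langle \eta_1 x,\eta_1 \rangle$ commutes with $U_h$, $h \in \Gamma_i'$. Cutting by its spectral projections, we may assume that $D$ is bounded. Then $\eta_1 \ot_\cM \eta_2$ commutes with these $U_h$, so it vanishes by \eqref{eq.fusion} and Lemma \ref{lem.coarse}(ii). This means that $\langle D \eta_2,\eta_2\rangle = 0$, which proves (a).

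(b) \emph{The set $\{U_g (p - r_{ij})\}_{g \in \Gamma_{3-i}}$ stays near $G_j$.} Take any sequence $g_l \in \Gamma_{3-i}$ and put $x = (U_{g_l})_l \in \cM^\cU$. By Lemma \ref{lem.solid}, the projection of $x$ onto $\cE_j$ is an $(i,j)$-vector. So $x(p-r_{ij}) \perp \cE_j$. As the sequence is arbitrary, (b) follows.

(c) \emph{We have $p - r_{ij} \leq r_{3-i,j}$.} By (b) and Lemma \ref{lem.compact}(i), the vector $p - r_{ij}$ lies in the compact part of the right $\cM_{G_j}$-module $pL^2(\cM)$ for the left action of $\Gamma_{3-i}$. The projection onto an invariant submodule of finite dimension is a $(3-i,j)$-vector in $L^2(\langle \cM,e_{\cM_{G_j}}\rangle) = \cH_j$. So $r_{3-i,j}$ acts as the identity on this compact part, which proves (c).

By (a) and (c), $r_{22} \leq p - r_{21} \leq r_{11} \leq p - r_{12} \leq r_{22}$. Denote this common projection by $p_1$, and put $p_2 = p - p_1$. Now (ii) is exactly (b).

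\medskip
{\bf Step 3.} We prove (iii). Choose a self-adjoint $\xi \doteq U_a$. Write $\xi = b + c$, where $b = p_1 \xi p_1 + p_2 \xi p_2$. Put $b_k = x_k b x_k^*$, $c_k = x_k c x_k^*$ and $c_k' = x_k c y_k^*$. Since $\Gamma_d$ centralizes $a$, we have
$$x_k \, p_j \xi p_j \, x_k^* \doteq y_k^* \, p_j \xi p_j \, y_k \quad\text{and}\quad x_k \, p_j \xi p_{3-j} \, y_k^* \doteq y_k^* \, p_j \xi p_{3-j} \, x_k \; .$$
By (ii) and Lemma \ref{lem.near}, the left hand sides stay near $G_j$ and the right hand sides stay near $G_{3-j}$. So $\{b_k\}$ and $\{c_k'\}$ stay near $B$. As $U_{a_k} \doteq b_k + c_k$, it suffices to prove that $c = 0$.

Let $\cN$ be the set of $z \in p\cM p$ such that $\{U_r z U_r^*\}_{r \in K}$ stays near $B$. By Lemma \ref{lem.near}(ii), this is a $*$-algebra, and it is normalized by the $U_r$. It contains $b_k$ and $c c_k'$, because
$$U_r b_k U_r^* \doteq b_{r \cdot k} \quad\text{and}\quad U_r \, c c_k' \, U_r^* = (U_r c U_{\hat r}^*)(U_{\hat r} c_k' U_r^*) \doteq c'_{r \cdot e} \, c'_{\hat r \cdot k} \; .$$
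By (i) and Lemma \ref{lem.coarse}(i), $\|P_{FB} U_g\|_2 \to 0$ for finite $F$ as $g \to \infty$ in $K$. Conjugating by $U_r$ with $rgr^{-1} \to \infty$, we deduce that
\begin{equation}\label{eq.orth}
\tau(z U_g) = 0 \quad\text{for all $z \in \cN$ and $g \in K \setminus \{e\}$.}
\end{equation}
Assume that $k^2 \neq e$. Since $B$ is abelian, $b+c$ and $b_k + c_k$ commute up to a scalar. Comparing the diagonal corners gives $c_k c = \nu \, c c_k + z_1$ with $\nu \in \T$ and $z_1 \in \cN$. Also $c c_k = z W$, where $z = c c_k' \in \cN$ and $W = y_k x_k^* \doteq U_{(k^{-1},k)}$. By \eqref{eq.orth},
$$\|c c_k\|_2^2 = \tau(c_k c \; c c_k) = \nu \, \tau(z \, (W z W^*) \, W^2) + \tau(z_1 z W) = 0 \; .$$
So the self-adjoint conjugates $c_k$ and $c_l$ of $c$ have orthogonal supports whenever $(k^{-1} l)^2 \neq e$.

A group is never a finite union of cosets of infinite index subgroups. So we can choose distinct $k_1,k_2,\ldots \in \Gamma$ with $k_l \notin k_i \, C_\Gamma(k_i^{-1} k_j)$ for all $i < j < l$. As $k_i^{-1}k_j$ and $k_i^{-1} k_l$ do not commute, one of $k_i^{-1} k_j$, $k_i^{-1} k_l$, $k_j^{-1} k_l$ has a nontrivial square. By Ramsey's theorem, $(k_i^{-1} k_j)^2 \neq e$ for all $i \neq j$ in some infinite set. Since the trace is finite, $c = 0$.

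\medskip
{\bf Step 4.} We prove (iv). Let $\cL_0$ be the compact part of the right $\cM_K$-module $pL^2(\cM)$ for the left action of $K$. We apply Lemma \ref{lem.compact} with the projections $P_{FK}$.

First, $\cL_0 \cM$ is total in $pL^2(\cM)$. Indeed, its orthogonal complement is $p' L^2(\cM)$ for a projection $p' \leq p$. By (i), there is a finite $F \subset G$ such that
$$\tfrac12 \|p'\|_2^2 \leq \|P_{FKF}(U_r p')\|_2^2 \leq \sum_{h \in F} \|P_{FK}(U_r \, p' u_h^*)\|_2^2 \quad\text{for all $r \in K$.}$$
So $p' = 0$ by Lemma \ref{lem.compact}(ii).

Second, $\cL_0 u_h \perp \cL_0$ for $h \notin K$. Indeed, let $\eta,\eta' \in \cL_0$ be unit vectors and $\eps > 0$. By Lemma \ref{lem.compact}(i), there is a finite $F$ with
$$|\langle \eta' u_h,\eta\rangle| = |\langle x_k \eta' u_h, x_k \eta \rangle| \leq \eps + \|P_{FKh \cap FK}(x_k \eta)\|_2 \quad\text{for all $k$.}$$
By (ii), $\{x_k \eta\}$ stays near $G_1 \cup G_2$. By Lemma \ref{lem.group}(ii) and (iii), each neighborhood of $G_1 \cup G_2$ meets $FKh \cap FK$ in a finite set. So the last term tends to $0$ as $k \to \infty$, by Lemma \ref{lem.coarse}(i).

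The second property says that $\cL_0^* \cL_0 \subset L^1(\cM_K)$. In particular, $\cL_0$ contains the polar part of each of its vectors. Take a maximal partial isometry $w \in \cL_0$. The set $(p - ww^*) \cL_0 (1 - w^*w)$ is contained in $\cL_0$, so it is zero by maximality. Then $(p-ww^*)\cL_0 z = 0$, where $z$ is the central support of $1 - w^*w$ in $\cM_K$. Since $L_\mu(K)$ is a factor, $z$ is central in $\cM$, and the first property gives $(p-ww^*)z = 0$. Also, $w(1-z)$ is an isometry, hence a unitary, in $\cM(1-z)$. So $ww^* = p$. Since $U_r w$ and $p_j w$ belong to $\cL_0$, (iv) follows.

\medskip
{\bf Step 5.} We prove (v). By Lemma \ref{lem.near}(i), we may replace $\psi$ by $w^* \psi(\cdot) w$. Lemma \ref{lem.coarse}(i) remains valid, as one sees by approximating $w$ by finite sums. We have $\|P_K U_a\|_2 = \|P_K U_{a_k}\|_2$ for all $k$. This tends to $0$ as $k \to \infty$, by (iii), Lemma \ref{lem.coarse}(i) and the finiteness of $K \cap FB$. So $P_K U_a = 0$.

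For $d \in \Gamma_d$, we have $U_d \doteq P_K(U_a U_d U_a)$. Approximate the right factor $U_a$ in $\|\cdot\|_2$ by a finite sum supported outside $K$, and then the left factor by any finite sum. Uniformly in $d$, this approximates $U_d$ by vectors supported in a finite union of sets $K \cap gKh$ with $h \notin K$. We conclude by Lemma \ref{lem.group}(ii).
\end{proof}

\section{Height of the diagonal subgroup}

\begin{proposition}\label{prop.height}
We have $\displaystyle\inf_{d \in \Gamma_d} \max_{s \in \Lambda} \|(\al(u_d))_s\|_2 > 0$.
\end{proposition}
\begin{proof}
For $x \in L^2(M_m(\C) \ot M)$ and $Y,Z \subset G$, the operator $\eta \mapsto P_Z(x \, P_Y \eta)$ on $L^2(M_m(\C) \ot M)$ satisfies
\begin{equation}\label{eq.HS}
\|P_Z \, x \, P_Y\|_{\HS}^2 = m \sum_g |gY \cap Z| \, \|(x)_g\|_2^2 \; .
\end{equation}
Analogous formulas hold for right multiplication, and for matrices over $N$.

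We first move supports from $G$ to $\Lambda$. For $Y \subset G$, define
$$\Lambda(Y) = \bigl\{ s \in \Lambda \bigm| \|(1-P_Y)\be(v_s)\|_2 \leq \tfrac13 \|\be(1)\|_2 \bigr\} \; .$$
By \eqref{eq.fourier},
\begin{equation}\label{eq.markov}
\|(1-P_{\Lambda(Y)}) \al(x)\|_2 \leq 3 \, \|\be(1)\|_2^{-1} \, \|(1-P_Y)\psi(x)\|_2 \quad\text{for all $x \in M$.}
\end{equation}
\emph{If $Y$ and $Z$ are transverse, then so are $\Lambda(Y)$ and $\Lambda(Z)$.} Indeed, by \eqref{eq.HS} and because $\be$ is $\|\cdot\|_2$-bounded, the operators $A_s = P_Z \, \be(v_s) \, P_Y \circ \be$, defined on $L^2(N)$, have uniformly bounded Hilbert--Schmidt norms. Whenever $t \in \Lambda(Y)$ and $st \in \Lambda(Z)$, we have $\|A_s v_t\|_2 \geq \frac13 \|\be(1)\|_2$. So $|s\Lambda(Y) \cap \Lambda(Z)|$ is bounded in $s$. Right translates are treated in the same way.

Write $\gamma = \|\al(1)\|_2$. For $k \in \Gamma$, put $x = \al(u_{(k,e)})$, $y = \al(u_{(e,k)})$ and $z = xy \doteq \al(u_{(k,k)})$. All sets and constants below are independent of $k$. By \eqref{eq.markov} and Theorem \ref{thm.locate}(ii) and (v), there are neighborhoods $Z$ of $\Gamma_d$ and $Y$ of $G_1 \cup G_2$ such that
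$$\|z - P_{\Lambda(Z)} z\|_2 \leq \gamma/4 \quad\text{and}\quad \|y - y'\|_2 \leq \gamma/4 \; , \quad\text{where } y' = P_{\Lambda(Y)} y \; .$$
By transversality and \eqref{eq.HS} for $N$, there is a $C_1 > 0$ with $\|P_{\Lambda(Z)}(\eta y')\|_2 \leq C_1 \|\eta\|_2$ for all $\eta$. Now choose a neighborhood $X$ of $G_1 \cup G_2$ such that $x' = P_{\Lambda(X)} x$ satisfies $\|x - x'\|_2 \leq \gamma/(4C_1)$. Then $z' = P_{\Lambda(Z)}(x'y')$ satisfies $\|z - z'\|_2 \leq 3\gamma/4$.

Again by transversality, the set $\Theta = \{(s,t) \in \Lambda(X) \times \Lambda(Y) \mid st \in \Lambda(Z)\}$ has at most a constant number $C_2$ of points in each row and each column. By the Cauchy--Schwarz inequality,
$$\sum_{s \in \Lambda} \|(z')_s\|_2 \leq \sum_{(s,t) \in \Theta} \|(x)_s\|_2 \, \|(y)_t\|_2 \leq C_2 \gamma^2 \; .$$
Therefore, $\gamma^2/4 \leq |\langle z',z\rangle| \leq C_2 \gamma^2 \max_s \|(z)_s\|_2$.
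\end{proof}

\section{Proof of Theorem \ref{thm.B}}\label{sec.B}

From now on, we replace $\psi$ and $p_j$ by $w^* \psi(\cdot) w$ and $w^* p_j w$, and we compose the identification \eqref{eq.ident} with left multiplication by $w^*$. So $p_j$ and all $U_r$, $r \in K$, belong to $\cM_K$, and $P_K U_a = 0$.

The group $G$ acts on the right $L(\Lambda)$-module $\cL$ by $\si_g(T) = u_g T u_g^*$. In the picture \eqref{eq.ident}, this reads $\si_g(T) = U_g T u_g^*$. Let $\cD \subset \cD_d$ be the compact parts for $K$ and for $\Gamma_d$. For any group of $L(\Lambda)$-linear unitaries on $\cL$, Lemma \ref{lem.compact}(i) gives two descriptions of the compact part.
\begin{itemize}
\item We can use the projections $P_F$ on $L^2(\cM)e_{11}$, with $F \subset G$ finite. So $T$ lies in the compact part if and only if its orbit \emph{stays near $\{e\}$}.
\item We can view $\cL$ inside the Hilbert--Schmidt operators on $\C^n \ot \ell^2(\Lambda)$. For a finite $F \subset \Lambda$, the matrices $(T_{s,t})$ supported on the band $\{st^{-1} \in F\}$ form an $L(\Lambda)$-module of dimension $n^2 |F|$. So $T$ lies in the compact part if and only if its orbit is \emph{almost banded}: for every $\eps > 0$, it lies within $\|\cdot\|_{\HS}$-distance $\eps$ of one such module.
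\end{itemize}
Products and adjoints of bounded, almost banded sets are almost banded, because $\|ST\|_{\HS} \leq \|S\|_{\HS} \|T\|_{\HS}$. Hence \emph{$\cD$ is a $*$-algebra} of operators on $H$. By definition, it is closed for $\|\cdot\|_{\HS}$ and normalized by all $R_s$, $s \in \Lambda$.

\begin{proof}[Proof of Theorem \ref{thm.B}]
{\bf Step 1.} We prove that $\cD$ is supported in $K$ and that $\cD_d$ is supported in $K \cup Ka$.

For $T \in \cL$, $b \in B$ and $r \in K$, we have $\|P_{Kb} T\|_2 = \|P_{K rbr^{-1}} \, \si_r(T)\|_2$. If the $\si_r(T)$ stay near $\{e\}$ while $rbr^{-1}$ takes infinitely many values, this norm must be zero. Now apply Lemma \ref{lem.group}(iv).

\medskip
{\bf Step 2.} We prove that $\cD \neq \{0\}$.

Let $\Pi$ be the projection of $\C^n \ot \ell^2(\Lambda)$ onto $\C^n \ot \delta_e$, and put $T_0 = \al(1) \Pi \al(1) \in \cL$. With $z = \al(u_d)$, the diagonal entries of $\si_d(T_0) = z \Pi z^*$ are $(z)_s (z)_s^*$. By Proposition \ref{prop.height}, the norm of this diagonal is bounded away from zero for $d \in \Gamma_d$. By Lemma \ref{lem.compact}(ii), $\cD_d \neq \{0\}$.

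The projection $P_K$, left multiplication by $p_j$, and left or right multiplication by $u_a$ are $L(\Lambda)$-linear and commute with each $\si_d$ up to a scalar. So they preserve $\cD_d$. Using step~1, we find $j \in \{1,2\}$ and a nonzero $T = p_j T \in \cD_d$ supported in $K$.

Let $\rho \in \operatorname{Aut} K$ be the identity if $j = 2$ and the flip if $j = 1$. Then $\rho(\Gamma_1) \subset G_j$, $\rho(\Gamma_2) \subset G_{3-j}$, and $\rho$ fixes $\Gamma_d$ pointwise. Consider the orbit $T_r = u_r T u_{\rho(r)}^*$, $r \in K$. Writing $r = (k,e)d$ with $d \in \Gamma_d$, we get
$$T_r \doteq x_k p_j \; \si_d(T) \; u_{\rho(k,e)}^* \; .$$
By Theorem \ref{thm.locate}(ii) and Lemma \ref{lem.near}(ii), $\{T_r\}$ stays near $G_j$. Writing $r = (e,k)d$ instead, it stays near $G_{3-j}$. It is also supported in $K$, and hence stays near $\{e\}$. The orbit $\{T_r\}$ is thus almost banded, and so are the operator products $T_r T_r^* = \si_r(TT^*)$. We have found the nonzero element $TT^* \in \cD$.

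\medskip
{\bf Step 3.} We prove that $\si_a(\cD) \subset \cD$, so that $\cD$ is $G$-invariant.

Let $T \in \cD$. Then $U_a T \in \cD_d$, and $P_K(U_a T) = P_K(U_a) T = 0$ because $T$ is supported in $K$. By step~1, $U_a T$ is supported in $Ka$. So $\si_a(T)$ is supported in $K$, and hence so are the elements
$$\si_r(\si_a(T)) = U_{a_k} \, \si_r(T) \, u_{a_k}^* \; , \quad\text{where $r \in K$ and $k = r \cdot e$.}$$
By Theorem \ref{thm.locate}(iii) and Lemma \ref{lem.near}(ii), these elements stay near $B$. So they stay near $\{e\}$.

\medskip
{\bf Step 4.} We prove that $\dim_{L(\Lambda)} \cD \leq nm$.

Let $T,T' \in \cD$ and $g \neq e$. For all $r \in K$, we have $|\langle T u_g,T'\rangle| = |\langle \si_r(T) u_{rgr^{-1}}, \si_r(T')\rangle|$. Letting $rgr^{-1} \to \infty$, we see that this is zero. So $T \ot x \mapsto Tx$ embeds $\cD \ot L^2(M)$ isometrically into $\cL$ as a right $L(\Lambda) \ovt M$-module. By \eqref{eq.ident}, the latter has dimension at most $nm$.

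\medskip
{\bf Step 5.} We construct $V$.

The norm closure of $\cD$ is a nonzero C$^*$-algebra of compact operators. It is therefore the direct sum of its minimal ideals. These act on mutually orthogonal subspaces of $H$, each of the form $V = V_0 \ot \C^l$, as the compact operators on $V_0$. By step~3, the maps $\xi \mapsto u_g \xi v_s^*$ permute these subspaces. It remains to show that $\dim V_0 < \infty$.

Let $(E_{ij})$ be matrix units for the ideal acting on $V$. They belong to $\cD$, which is a dense ideal in its norm closure. After translating $V$ by some $R_s$, we may assume that $E_{11} \Pi \neq 0$. The Hilbert--Schmidt operators on $\C^n \ot \ell^2(\Lambda)$ are the orthogonal sum of the $\Lambda$-translates of $\{T \mid T = T\Pi\}$. So $\dim_{L(\Lambda)} \cD = \sum_i \|T_i \Pi\|_{\HS}^2$ for every orthonormal basis $(T_i)$ of $\cD$. Since the $l^{-1/2} E_{i1}$ are orthonormal, step~4 gives
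$$nm \geq l^{-1} \sum_i \|E_{i1} \Pi\|_{\HS}^2 = l^{-1} \, \|E_{11}\Pi\|_{\HS}^2 \, \dim V_0 \; .$$
So $V$ is finite dimensional.
\end{proof}

\section{Proof of Theorem \ref{thm.A}}

\begin{proof}[Proof of Theorem \ref{thm.A}]
(ii) Let $H$ be a nonzero bifinite bimodule and take $V$ as in Theorem \ref{thm.B}. Define the subgroup
$$\Omega = \{(g,s) \in G \times \Lambda \mid u_g V v_s^* = V\} \; ,$$
with projections $G_0 < G$ and $\Lambda_0 < \Lambda$. The left $M$-modules generated by $V v_s^*$, $s \in \Lambda/\Lambda_0$, are mutually orthogonal and isomorphic. Since $\dim_M H < \infty$, we get $[\Lambda:\Lambda_0] < \infty$. By symmetry, $[G:G_0] < \infty$.

On $H$, the operators $u_g$ and $R_s$ tend weakly to zero at infinity. Since $V$ is finite dimensional, $\Omega \cap G$ and $\Omega \cap \Lambda$ are finite. As $\Omega \cap G$ is normalized by $G_0$ and $G$ is icc, $\Omega \cap G$ is trivial. So $\Omega = \{(\delta(s),s) \mid s \in \Lambda_0\}$, where $\delta : \Lambda_0 \to G$ is a homomorphism with finite kernel and image $G_0$. Finally, $\pi(s) \xi = u_{\delta(s)} \xi v_s^*$ defines a projective representation of $\Lambda_0$ on $V$ with $2$-cocycle $(\mu \circ \delta)\,\overline{\om}$.

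Conversely, let $\Lambda_0$, $\delta$ and such a finite dimensional $\pi$ be given. View $\pi$ as a $(\mu \times \overline{\om})$-representation of the graph $\Omega$ of $\delta$, and induce it to a $(\mu \times \overline{\om})$-representation $\widetilde\pi$ of $G \times \Lambda$. Both $G$ and $\Lambda$ act on $(G \times \Lambda)/\Omega$ with finite stabilizers and finitely many orbits. So the restriction of $\widetilde\pi$ to either group is contained in a finite multiple of the twisted regular representation. Hence $u_g \xi v_s^* = \widetilde\pi(g,s) \xi$ defines a nonzero bifinite $M$-$N$-bimodule.

(i) The ``if'' part is clear. For the converse, identify $N$ with $M$. The traces agree because $M$ is a factor. Apply the above to $H = L^2(M)$. The subspaces $u_g V$, $g \in G$, are mutually orthogonal, so they span a left $M$-module of dimension $\dim V$. Therefore
$$[\Lambda:\Lambda_0] \, \dim V \leq \dim_M H = 1 \; .$$
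So $\Lambda_0 = \Lambda$ and $V = \C W$ for a unit vector $W \in L^2(M)$. Since $\tau(u_g WW^*) = 0$ for all $g \neq e$, $W$ is a unitary in $M$. We get $u_{\delta(s)} = \pi(s) \, W v_s W^*$ with $\pi(s) \in \T$. As $(W v_s W^*)_{s \in \Lambda}$ is an orthonormal basis of $L^2(M)$, $\delta$ is bijective. Finally, $\pi$ implements $\mu \circ \delta \sim \om$.
\end{proof}

\end{document}
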